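\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[plainpages=false]{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\hcal}{\mathcal H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[The R\'enyi--Vincze problem in several variables]{Constant Bergman density and the R\'enyi--Vincze problem in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F=\sum c_ax^a$ be an entire function with positive coefficients and $F(0)=1$, such that every quotient $c_ax^a/F$ is a probability density on the positive orthant. In one variable R\'enyi and Vincze conjectured, and Miles--Williamson \cite{MW} proved, that $F$ is the exponential function. We show that this fails in two or more variables, by constructing a continuum of other solutions. As a corollary, for $n\geq 2$ a rotation invariant weight on $\C^n$ whose Bergman density with respect to Lebesgue measure is constant need not be Gaussian.
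\end{abstract}

\maketitle

\section{Introduction}

This article concerns a characterization of the exponential function, and the uniqueness problem for balanced embeddings that corresponds to it. Let $f=\sum c_ix^i$ be entire, with $c_0=1$ and all $c_i>0$. R\'enyi and Vincze conjectured that the equations
$$\int_0^\infty \frac{c_ix^i}{f(x)}\,dx=1,\qquad i=0,1,2,\dots$$
force $f(x)=e^x$. After work of Hayman--Vincze \cite{HV}, this was proved by Miles--Williamson \cite{MW}. More recently, Sun--Sun \cite{SS} and Sun \cite{Sun} took these equations, with an extra weight at the origin, as a model for balanced embeddings of non-compact manifolds into projective Hilbert space, and proved existence and uniqueness in that model.

In several variables, Cuccu--Loi \cite{CL} deduced from \cite{MW} the corresponding uniqueness theorem on $\C^n$ for potentials of the form $\Phi_1(|z_1|^2)+\dots+\Phi_n(|z_n|^2)$. The problem is whether uniqueness persists when the variables are not separated. We show that it does not.

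To state the result we need some notation. Let $dV$ be Lebesgue measure on $\C^n$ divided by $\pi^n$. For a smooth real function $\Phi$, let $\hcal_\Phi$ be the space of entire functions in $L^2(e^{-\Phi}dV)$, and let $\{s_\alpha\}$ be an orthonormal basis. The \emph{Bergman density} of $\Phi$ is
$$\rho_\Phi=e^{-\Phi}\sum_\alpha |s_\alpha|^2 .$$
If $\rho_\Phi=1$, then the map $Z=[s_\alpha]:\C^n\to\PP(\ell^2)$ pulls the Fubini--Study form back to $i\partial\bar\partial\Phi$, and its center of mass is
$$\int_{\C^n}\frac{ZZ^*}{|Z|^2}\,dV=\mathrm{Id}.$$
So $Z$ is balanced in the sense of \cite{SS}. This is Donaldson's $\nu$-balanced condition \cite{Don} with $\nu=dV$, and it is called $g_{eucl}$-balanced in \cite{GL}. The volume form is fixed throughout; we do not consider the other notion of balance, which uses the volume form of the metric itself. The basic solution is $\Phi=|z|^2$. Composing it with volume preserving automorphisms gives more solutions, all of which define flat metrics.

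Our main result is the following.

\begin{theorem}\label{main}
For every $\kappa>1$ there is an entire function $F(x,y)=\sum_{i,j\geq0}c_{ij}x^iy^j$ with
$$c_{ij}=c_{ji}>0,\qquad c_{00}=1,\qquad c_{11}=\kappa\, c_{10}c_{01},$$
such that
\begin{equation}\label{RV}
\int_0^\infty\!\!\int_0^\infty\frac{c_{ij}x^iy^j}{F(x,y)}\,dx\,dy=1\qquad\text{for all } i,j\geq 0 .
\end{equation}
\end{theorem}

The ratio $c_{00}c_{11}/(c_{10}c_{01})$ is unchanged when the variables are rescaled, and it equals $1$ for every product $f_1(x)f_2(y)$. So these solutions are distinct from each other and from the exponentials $e^{\lambda x+y/\lambda}$. Multiplying by exponentials in further variables gives solutions in any number of variables. In geometric terms we obtain:

\begin{cor}\label{geom}
Let $n\geq2$. For every $\kappa>1$ there is a strictly plurisubharmonic function $\Phi_\kappa$ on $\C^n$, depending only on $|z_1|^2,\dots,|z_n|^2$, such that $\hcal_{\Phi_\kappa}$ contains all polynomials and $\rho_{\Phi_\kappa}=1$. The K\"ahler metrics $i\partial\bar\partial\Phi_\kappa$ are complete and not flat, and no two of them are holomorphically isometric.
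\end{cor}

In \cite[Theorem A]{GL} the theorem of Cuccu--Loi is quoted for rotation invariant potentials. Corollary \ref{geom} shows that this cannot be read as covering all functions of $|z_1|^2,\dots,|z_n|^2$, even for complete metrics.

The corollary should be compared with LeBrun's theorem \cite{LeB} that the Taub--NUT metrics are complete, non-flat K\"ahler metrics on $\C^2$ with the Euclidean volume form. The equation $\rho_\Phi=1$ is a quantized form of that Monge--Amp\`ere equation, and $\kappa-1$ plays the role of the mass. See \cite{LZZ} for the Bergman density of the Taub--NUT metrics themselves. We expect our metrics to converge to Taub--NUT after rescaling as $\kappa\to1$, but we do not prove this, nor that $\kappa$ determines the solution.

The proof uses no asymptotic expansion. We solve a family of finite dimensional problems, choose a member with the prescribed value of $\kappa$, and pass to the limit. The finite dimensional step is standard and goes back to Bourguignon--Li--Yau \cite{BLY} and Donaldson \cite{Don}. The difficulty is that in the limit coefficients may vanish, or the series may cease to be entire. Both possibilities are excluded by a determinant inequality for the coefficients which is preserved by Donaldson's iteration. This iteration is a form of Sinkhorn's algorithm, and the idea of propagating an inequality along that algorithm appears, for convexity bounds, in Fathi--Gozlan--Prod'homme \cite{FGP}.

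The article is organized as follows. In Section \ref{sec2} we solve the truncated problems. In Section \ref{sec3} we prove the determinant inequality. In Section \ref{sec4} we estimate the coefficients, first near the origin and then along the diagonal. In Section \ref{sec5} we take the limit and prove the theorem and its corollary.

\section{Truncated Balancing Problems}\label{sec2}

For $a=(i,j)\in\N^2$ we write $\xi^a=x^iy^j$ and $|a|=i+j$. We put
$$e_1=(1,0),\qquad e_2=(0,1),\qquad d=(1,1).$$
Integrals without limits are over $(0,\infty)^2$, with respect to $dx\,dy$ unless another measure is shown.

Fix $N\geq2$ and $\beta\geq0$, and let
$$A_N=\{0,\dots,N\}^2,\qquad W=e^{-x-y-\beta xy},\qquad \theta=\frac1{(N+1)^2}\int W .$$
For a positive vector $c=(c_a)_{a\in A_N}$ define
$$F_c=\sum_{a\in A_N}c_a\xi^a,\qquad I_a(c)=\int\frac{\xi^aW}{F_c},\qquad (Tc)_a=\frac{\theta}{I_a(c)} .$$
We call $c$ \emph{balanced} if $c_aI_a(c)=\theta$ for all $a\in A_N$.

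\begin{lem}\label{finite}
There is a balanced vector, unique up to a positive factor. Modulo this factor it depends continuously on $\beta\in[0,\infty)$, and it is the limit of $T^mc$ as $m\to\infty$, for every positive $c$.
\end{lem}

\begin{proof}
The function
$$\mathcal Z(c)=\int W\log F_c-\theta\sum_a\log c_a$$
is unchanged when $c$ is multiplied by a constant. We regard it as a function of $u_a=\log c_a$ on the hyperplane $\sum u_a=0$. Its second derivative in a direction $(v_a)$ is the integral against $W$ of the variance of $v_a$ for the probability vector $(c_a\xi^a/F_c)$. So it is strictly convex on this hyperplane. It is also proper, because
$$\log F_c\geq \max_a u_a-N(|\log x|+|\log y|).$$
The partial derivatives $c_aI_a(c)-\theta$ have sum zero. Hence the unique minimum is the unique balanced vector on the hyperplane. Since $\mathcal Z$ is continuous in $(u,\beta)$ and proper locally uniformly in $\beta$, the minimum is continuous in $\beta$.

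We have $\int WF_{Tc}/F_c=(N+1)^2\theta=\int W$. Using $\log t\leq t-1$ twice,
\begin{align*}
\mathcal Z(Tc)-\mathcal Z(c)&=\int W\log\frac{F_{Tc}}{F_c}+\theta\sum_a\log\frac{c_aI_a(c)}{\theta}\\
&\leq\theta\sum_a\log\frac{c_aI_a(c)}{\theta}\leq0,
\end{align*}
with equality only if $c$ is balanced. So modulo scaling the iterates $T^mc$ stay in a compact set. Every limit point $c^*$ satisfies $\mathcal Z(Tc^*)=\mathcal Z(c^*)$, and is therefore balanced.
\end{proof}

\section{Determinant Calculations}\label{sec3}

For a nonnegative function $H$ on a product of two subsets of $\R$, the \emph{minors} of $H$ are the numbers
$$\Delta H(u,u';v,v')=H(u,v)H(u',v')-H(u,v')H(u',v),\qquad u<u',\ v<v'.$$
A product of functions with nonnegative minors has nonnegative minors. If $H>0$ has nonpositive minors, then $1/H$ has nonnegative minors. The function $x^k$ on $(0,\infty)\times\R$ has positive minors.

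We use the basic composition formula of total positivity \cite{Kar}. Let $P,Q,H$ be nonnegative, let $\sigma,\tau$ be counting or Lebesgue measures, and let
$$\hat H(s,t)=\iint P(s,u)\,Q(t,v)\,H(u,v)\,d\sigma(u)\,d\tau(v).$$
Whenever the four values of $\hat H$ involved are finite, the Cauchy--Binet formula, applied in each variable, gives
\begin{equation}\label{CB}
\Delta\hat H(s,s';t,t')=\int_{u<u'}\int_{v<v'}\Delta P(s,s';u,u')\,\Delta Q(t,t';v,v')\,\Delta H(u,u';v,v'),
\end{equation}
where the integrals are taken against $\sigma\otimes\sigma$ and $\tau\otimes\tau$.

\begin{prop}\label{minor}
The balanced vector satisfies $c_{(i,j)}=c_{(j,i)}$ and
\begin{equation}\label{M}
c_a\,c_{a+d+e}\leq c_{a+e}\,c_{a+d}
\end{equation}
whenever $e\in\{e_1,e_2\}$ and $a,\ a+d+e\in A_N$. If $\beta=0$, it has the form $c_{(i,j)}=b_ib_j$.
\end{prop}

\begin{proof}
The constant vector $c_a=1$ has all these properties, and they are closed and invariant under scaling. By Lemma \ref{finite}, it suffices to show that $T$ preserves them. This is clear for the symmetry, and for the product form when $\beta=0$. By symmetry, it remains to show that \eqref{M} with $e=e_1$ passes from $c$ to $Tc$.

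For $(k,l)\in\Z^2$ let $B(k,l)=c_{ke_1+ld}$ if $ke_1+ld\in A_N$, and $B(k,l)=0$ otherwise. We claim that $B$ has nonpositive minors. Let $k<k'$ and $l<l'$. There is nothing to prove unless $B(k,l)B(k',l')>0$. In that case, for $k\leq k''\leq k'$ and $l\leq l''\leq l'$, the point $k''e_1+l''d$ lies coordinatewise between two points of $A_N$, so it belongs to $A_N$. Multiplying the inequalities \eqref{M} over the unit squares of this rectangle gives the claim.

Now use the coordinates $x$ and $p=xy$. Then
$$G(x,p):=F_c(x,p/x)=\sum_{k,l}B(k,l)\,x^kp^l ,$$
so $G$ has nonpositive minors by \eqref{CB}. The function $e^{-p/x}$ has nonnegative minors, since $(p'-p)(1/x-1/x')>0$ for $x<x'$ and $p<p'$. Functions of a single variable have zero minors. Therefore
$$H(x,p)=\frac{e^{-x}\,e^{-p/x}\,e^{-\beta p}}{x\,G(x,p)}$$
has nonnegative minors. Since $dx\,dy=dx\,dp/x$, we have
$$I_{ke_1+ld}(c)=\int_0^\infty\!\!\int_0^\infty x^kp^l\,H(x,p)\,dx\,dp .$$
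A second application of \eqref{CB} gives $I_a\,I_{a+d+e_1}\geq I_{a+e_1}\,I_{a+d}$. This is \eqref{M} for $(Tc)_a=\theta/I_a$.
\end{proof}

\section{Estimates for $c_a$}\label{sec4}

\subsection{Normalization}

Take the balanced vector with $c_0=1$, and let $\epsilon=1/c_{e_1}$. Substitute $(\epsilon x,\epsilon y)$ for $(x,y)$ in both $F_c$ and $W$, and replace $\theta$ by $\theta/\epsilon^2$. Keeping the same letters for the new data, we have a symmetric polynomial $F=\sum_{A_N}c_a\xi^a$ and a weight
$$W=e^{-\epsilon(x+y)-\gamma xy},\qquad\gamma=\beta\epsilon^2,$$
such that
\begin{equation}\label{bal}
c_0=c_{e_1}=c_{e_2}=1,\qquad \int\frac{c_a\xi^a\,W}{F}=\theta\quad(a\in A_N).
\end{equation}
The inequalities \eqref{M} are not affected. Summing \eqref{bal} over $a$ gives
\begin{equation}\label{total}
\int W=(N+1)^2\theta .
\end{equation}
The measure $d\mu=(\theta F)^{-1}W\,dx\,dy$ is a probability measure, with moments
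\begin{equation}\label{mom}
\int\xi^a\,d\mu=\frac1{c_a},\qquad a\in A_N .
\end{equation}

\begin{lem}\label{upper}
We have $\theta\leq32$, $\epsilon\leq1$ and $\gamma\leq c_d$.
\end{lem}

\begin{proof}
Both $x$ and $y$ have mean $1$ for $\mu$, so $\mu([0,4]^2)\geq1/2$ by Markov's inequality. On the other hand $W/F\leq1$, so $\mu([0,4]^2)\leq16/\theta$. This proves the first bound. The identity $\int\partial_x(xW/F)=0$ gives
$$1=\int\Big(\epsilon x+\gamma xy+\frac{x\,\partial_xF}{F}\Big)d\mu\geq\epsilon+\frac{\gamma}{c_d},$$
which proves the other two.
\end{proof}

\begin{lem}\label{ivt}
For every $\kappa>1$ and $N\geq2$ there is $\beta>0$ for which $c_d=\kappa$.
\end{lem}

\begin{proof}
By Lemma \ref{finite}, $c_d$ is continuous in $\beta$. By Proposition \ref{minor}, it equals $1$ at $\beta=0$. For $\beta>0$, rescaling both variables by $\sqrt\gamma$ in \eqref{total} gives
$$\int e^{-(x+y)/\sqrt\beta-xy}=(N+1)^2\theta\gamma\leq32(N+1)^2c_d .$$
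As $\beta\to\infty$ the left side increases to $\int e^{-xy}=\infty$. So $c_d\to\infty$.
\end{proof}

From now on $\kappa>1$ is fixed, and for each $N$ we choose $\beta$ as in Lemma \ref{ivt}.

\subsection{Near the origin}

\begin{lem}\label{origin}
For $0\leq j\leq i\leq N$ we have
\begin{equation}\label{down}
c_{(i,j)}\leq\kappa^j\,c_{(i-j,0)}\leq\kappa^j .
\end{equation}
Moreover $\theta\geq\theta_0:=(16e^2\kappa^2)^{-1}$.
\end{lem}

\begin{proof}
By \eqref{M}, the ratio $c_{a+d}/c_a$ is nonincreasing in each coordinate of $a$. At $a=0$ it equals $\kappa$. This gives the first inequality in \eqref{down}. The second follows from \eqref{mom}, because $\int x^kd\mu\geq(\int x\,d\mu)^k=1$.

In particular $c_a\leq\kappa^{|a|}$, so $F\leq4$ on the square $[0,1/(2\kappa)]^2$. By Lemma \ref{upper}, $W\geq e^{-2}$ on this square. Hence $\theta=\int W/F\geq\theta_0$.
\end{proof}

\subsection{Along the diagonal}

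We next compare $F$ with its diagonal part
$$f(p)=\sum_{l=0}^Nc_{ld}\,p^l .$$

\begin{lem}\label{diag}
For every measurable function $\chi\geq0$ on $(0,\infty)$,
$$\int\frac{\chi(xy)\,W}{F}\leq\frac\pi2\int_0^\infty\frac{\chi(p)}{f(p)}\,\frac{1+\kappa p}{\sqrt p}\,e^{-\gamma p}\,dp .$$
\end{lem}

\begin{proof}
By \eqref{M}, the ratio $c_{a+e_2}/c_a$ does not increase when $d$ is added to $a$. Starting at $a=e_1$, we get
$$c_{(l+1)d}\leq\kappa\,c_{ld+e_1},\qquad0\leq l\leq N-1 .$$
Let $g(p)=\sum_{l=0}^{N-1}c_{ld+e_1}p^l$. Then $g\geq1$, and so
$$f\leq1+\kappa pg\leq(1+\kappa p)\,g .$$
By symmetry, with $p=xy$,
$$F(x,y)\geq(x+y)\,g(p)\geq\frac{(x+y)\,f(p)}{1+\kappa p}.$$
It remains to use $W\leq e^{-\gamma p}$ and
$$\frac{dx\,dy}{x+y}=\frac{dx\,dp}{x^2+p},\qquad\int_0^\infty\frac{dx}{x^2+p}=\frac{\pi}{2\sqrt p}. $$
\end{proof}

\begin{prop}\label{weight}
As $N\to\infty$, we have $\epsilon\to0$ and $\gamma\to0$.
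\end{prop}

\begin{proof}
By \eqref{total}, $(N+1)^2\theta_0\leq\int W\leq\epsilon^{-2}$. So $\epsilon\to0$. Taking $\chi=f$ in Lemma \ref{diag} and using \eqref{bal}, we get
$$(N+1)\,\theta_0\leq\frac\pi2\int_0^\infty\frac{1+\kappa p}{\sqrt p}\,e^{-\gamma p}\,dp .$$
The right side stays bounded when $\gamma$ is bounded away from $0$. So $\gamma\to0$.
\end{proof}

\begin{prop}\label{decay}
There is a constant $C$, depending only on $\kappa$, such that
$$c_a^{1/|a|}\leq C\,|a|^{-1/3}\qquad\text{for all }a\in A_N\text{ with }|a|\geq2 .$$
\end{prop}

\begin{proof}
For $0\leq l\leq N-1$ let $r_l=c_{ld}/c_{(l+1)d}$. By \eqref{M} this sequence is nondecreasing, and $r_0=1/\kappa$. Fix $1\leq l\leq N-1$ and put $\chi(p)=\sum_{k=0}^{l-1}c_{kd}\,p^k$. Then $f\geq\chi$, and also
$$f(p)\geq\sum_{k=0}^{l-1}c_{(k+2)d}\,p^{k+2}\geq\frac{p^2}{r_l^2}\,\chi(p).$$
So \eqref{bal} and Lemma \ref{diag} give
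\begin{align*}
l\,\theta_0&\leq\frac\pi2\int_0^\infty\min\Big(1,\frac{r_l^2}{p^2}\Big)\frac{1+\kappa p}{\sqrt p}\,dp\\
&=\frac{4\pi}3\big(r_l^{1/2}+\kappa\,r_l^{3/2}\big)\leq9\kappa\,r_l^{3/2},
\end{align*}
where the last step uses $\kappa r_l\geq1$. Thus $r_l\geq\delta\,l^{2/3}$ with $\delta=(\theta_0/(9\kappa))^{2/3}$, and
\begin{equation}\label{cdiag}
c_{ld}=\frac1{r_0r_1\cdots r_{l-1}}\leq\kappa\,\delta^{1-l}\big((l-1)!\big)^{-2/3},\qquad1\leq l\leq N .
\end{equation}

Now let $a=(i,j)\in A_N$ with $|a|\geq2$, and let $l=\lfloor|a|/2\rfloor$, so that $1\leq l\leq N$. By Jensen's inequality, the Cauchy--Schwarz inequality and symmetry,
\begin{align*}
c_{ld}^{-|a|/(2l)}&\leq\int(xy)^{|a|/2}\,d\mu\\
&\leq\Big(\int x^iy^j\,d\mu\Big)^{1/2}\Big(\int x^jy^i\,d\mu\Big)^{1/2}=\frac1{c_a}.
\end{align*}
Hence $c_a^{1/|a|}\leq c_{ld}^{1/(2l)}$, and the proposition follows from \eqref{cdiag} and Stirling's formula.
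\end{proof}

\section{Passage to the Limit}\label{sec5}

We now write $F_N$, $W_N$, $\theta_N$ for the data of Section \ref{sec4}. By Proposition \ref{decay}, the polynomials $F_N$ are locally uniformly bounded on $\C^2$. After passing to a subsequence, they converge locally uniformly to an entire function
$$F=\sum_{a\in\N^2}c_a\xi^a ,$$
and $\theta_N\to\theta\in[\theta_0,32]$. The coefficients of $F_N$ converge to those of $F$. So the $c_a$ are nonnegative and symmetric, they satisfy \eqref{down}, and
$$c_0=c_{e_1}=c_{e_2}=1,\qquad c_d=\kappa .$$
By Proposition \ref{weight}, $W_N\to1$ pointwise.

\subsection{Positivity of the coefficients}

\begin{prop}\label{positive}
We have $c_a>0$ for all $a\in\N^2$.
\end{prop}

\begin{proof}
We first show that $c_{(k,0)}>0$ for arbitrarily large $k$. Otherwise there is a largest such $k$. By \eqref{down}, $c_{(i,j)}=0$ whenever $i-j>k$. Consider the region
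$$U=\{x\geq1,\ 0<xy\leq1\}.$$
On $U$, every monomial that occurs in $F$ satisfies $x^iy^j=x^{i-j}(xy)^j\leq x^k$. So $F\leq F(1,1)\,x^k$ on $U$. Since $U$ has infinite area, $\int x^k/F=\infty$. But \eqref{bal} and Fatou's lemma give
$$c_{(k,0)}\int\frac{x^k}{F}\leq\theta,$$
a contradiction.

Given $a$, choose $k>|a|$ with $c_{(k,0)}>0$. For $N\geq k$, H\"older's inequality in \eqref{mom}, together with symmetry, shows that the coefficients of $F_N$ satisfy
$$c_a\geq c_{(k,0)}^{\,|a|/k}.$$
This inequality passes to the limit, so $c_a>0$.
\end{proof}

\subsection{The balancing equations}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $a$ and let $m=|a|+3$. By Proposition \ref{positive}, there is $\eta>0$ such that $F_N\geq1+\eta(x^m+y^m)$ on $(0,\infty)^2$ for all large $N$ in our subsequence. So $\xi^aW_N/F_N$ is bounded by a fixed integrable function. By dominated convergence in \eqref{bal},
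$$\int\frac{c_a\xi^a}{F}=\theta\qquad\text{for all }a\in\N^2 .$$
The function $F(\sqrt\theta\,x,\sqrt\theta\,y)$ therefore satisfies \eqref{RV}. Its coefficients are positive and symmetric, with $c_{00}=1$, $c_{10}=c_{01}=\sqrt\theta$ and $c_{11}=\kappa\theta$.
\end{proof}

\subsection{The metrics}

\begin{proof}[Proof of Corollary \ref{geom}]
Let $F$ be given by Theorem \ref{main}, and put
$$\Phi_\kappa=\log F(|z_1|^2,|z_2|^2)+|z_3|^2+\dots+|z_n|^2 .$$
Then $e^{\Phi_\kappa}=\sum_{\alpha\in\N^n}C_\alpha|z^\alpha|^2$, where $C_\alpha=c_{\alpha_1\alpha_2}/(\alpha_3!\cdots\alpha_n!)>0$. In polar coordinates, \eqref{RV} says that $z^\alpha$ has squared norm $1/C_\alpha$ in $L^2(e^{-\Phi_\kappa}dV)$. By rotation invariance, an entire function $\sum h_\alpha z^\alpha$ has squared norm $\sum|h_\alpha|^2/C_\alpha$. So the functions $s_\alpha=\sqrt{C_\alpha}\,z^\alpha$ form an orthonormal basis of $\hcal_{\Phi_\kappa}$, and $\rho_{\Phi_\kappa}=1$. The basis contains multiples of $1,z_1,\dots,z_n$, so $Z=[s_\alpha]$ is an immersion and $i\partial\bar\partial\Phi_\kappa$ defines a K\"ahler metric $g_\kappa$.

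For completeness we use Kobayashi's argument \cite{Kob}. Since all $C_\alpha$ are positive, $e^{\Phi_\kappa}$ grows faster than any power of $|z|$. Hence the unit vectors
$$v(z)=e^{-\Phi_\kappa(z)/2}\,(s_\alpha(z))_\alpha\in\ell^2$$
tend weakly to $0$ as $|z|\to\infty$. If $z^{(m)}$ is a Cauchy sequence for $g_\kappa$, then $Z(z^{(m)})$ converges in $\PP(\ell^2)$. So $|\langle v(z^{(m)}),w\rangle|\to1$ for some unit vector $w$. The sequence is therefore bounded in $\C^n$, and it converges.

Write $\lambda=c_{10}$. At the origin,
\begin{align*}
\log F(|z_1|^2,|z_2|^2)={}&\lambda(|z_1|^2+|z_2|^2)+(\kappa-1)\lambda^2|z_1z_2|^2\\
&+\Big(c_{20}-\frac{\lambda^2}2\Big)(|z_1|^4+|z_2|^4)+O(|z|^6).
\end{align*}
There are no cubic terms, so $R_{k\bar kl\bar l}=-\partial_k\bar\partial_k\partial_l\bar\partial_l\Phi_\kappa$ at $0$. For $k\neq l$ this gives
\begin{equation}\label{curv}
\frac{R_{k\bar kl\bar l}}{g_{k\bar k}\,g_{l\bar l}}(0)=
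\begin{cases}1-\kappa&\text{if }\{k,l\}=\{1,2\},\\ 0&\text{otherwise.}\end{cases}
\end{equation}
In particular $g_\kappa$ is not flat.

Finally, let $h$ be a holomorphic isometry from $g_\kappa$ to $g_{\kappa'}$, and let $\mathbb T$ be the standard $n$-torus acting on $\C^n$. Both $\mathbb T$ and $h^{-1}\mathbb Th$ lie in the identity component of the Lie group of holomorphic isometries of $g_\kappa$. Each of them has a single fixed point. A compact torus containing one of them fixes that point, and so embeds in $U(n)$ by the isotropy representation. Hence both are maximal compact tori.

Maximal compact tori of a connected Lie group are conjugate. After composing $h$ with an isometry of $g_\kappa$, we may therefore assume that $h$ normalizes $\mathbb T$. Then $h(0)=0$, and $dh_0$ permutes the coordinate axes, since these are the weight spaces of $\mathbb T$. By \eqref{curv}, $\kappa=\kappa'$.
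\end{proof}

\end{document}
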